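\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[inner=2.5cm,outer=2.5cm,bottom=3.2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\aaa}{\mathfrak{a}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\tr}{tr}

\newtheorem{headthm}{Theorem}
\renewcommand{\theheadthm}{\Alph{headthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
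\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setup}[theorem]{Setup}

\begin{document}

\title[Cohomology of smooth limits of complete intersections]{Smooth limits of complete intersections need not have constant cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct, in characteristic zero, smooth families of curves whose general fiber is a complete intersection in $\PP^3$ and for which the numbers $h^i(\OO(j))$ jump at the special fiber.
The special fiber is immersed in $\PP^3$, and the jump can be arbitrarily large.
In $\PP^4$ we obtain embedded examples, so the fiber-full scheme of a complete intersection need not be closed in the Hilbert scheme of smooth curves.
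For families embedded in $\PP^3$, we show that constancy of cohomology is equivalent to a positive answer to the Koll\'ar--Peskine question, and we give a criterion for it in terms of the special fiber.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{fiber-full scheme} of Cid-Ruiz and Ramkumar \cite{CR1} parametrizes the closed subschemes $Z\subset\PP^r$ for which all the numbers $h^i(\OO_Z(j))$ are prescribed.
Their local study of it \cite{CR2} is driven by the problem of deciding which flat families keep these numbers constant.
Positive answers are known for squarefree Gr\"obner degenerations \cite{CV}, when the cone over the special fiber is Du Bois \cite{KK}, and when consecutive local cohomology modules of the special fiber admit no nonzero maps of degree zero \cite[Theorem A]{CR2}.
This paper is about the case where the special fiber is smooth and the general fiber is a complete intersection.
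That case contains an old problem about space curves.

Let $\kk$ be an algebraically closed field of characteristic zero and $R=\kk[x_0,\ldots,x_3]$.
Let $A$ be a discrete valuation ring containing $\kk$, with residue field $\kk$ and fraction field $K$.
For a family of curves $\CC\to\Spec(A)$, we write $C_0$ and $C_K$ for its two fibers.

\begin{question}[Koll\'ar, Peskine {\cite[p.~278]{BC}}]\label{q_KP}
Let $\CC\subset\PP^3_A$ be a smooth family of curves such that $C_K$ is a complete intersection.
Is $C_0$ a complete intersection?
\end{question}

Mohan Kumar found counterexamples in positive characteristic \cite{MK}, \cite{MPR1}.
In characteristic zero the question was studied by Ellia and Hartshorne \cite{EH} and by S.~Kumar \cite{Ku}, and it is open.
Its conclusion is known to fail as soon as one enlarges the ambient space or drops the embedding; see \cite{Mo}, \cite[Theorem 6.15]{DLT} and Example~\ref{ex_trigonal}.
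On the other hand, the classical examples of this failure, such as the cyclic covers of Mori \cite{Mo} and the trigonal canonical curves of genus five, have exactly the same cohomology as the complete intersections that specialize to them.
So one is led to the following question.
For families embedded in $\PP^3$ it is equivalent to Question~\ref{q_KP}, by Theorem~\ref{thmC} below.

\begin{question}\label{q_const}
Let $\CC\to\Spec(A)$ be a smooth projective family of curves, and let $\varphi:\CC\to\PP^r_A$ be a finite morphism that embeds $C_K$ as a complete intersection.
Is $h^i(\OO_{C_0}(j))=h^i(\OO_{C_K}(j))$ for all $i$ and $j$?
\end{question}

We know of no earlier counterexample in characteristic zero, in any codimension.
Our main theorem answers Question~\ref{q_const} in the negative, already for space curves.

\begin{headthm}[Theorem \ref{thm_main}]\label{thmA}
Let $\alpha\ge\beta\ge1$ be integers and $c=2\alpha+2\beta$.
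Let $a\ge4c$ be a multiple of $c$, and $b=a+2\alpha-2\beta$.
There is a smooth projective family of connected curves $\CC\to\Spec(A)$, with a finite morphism $\varphi:\CC\to\PP^3_A$, such that:
\begin{enumerate}
\item[(i)] $\varphi$ embeds $C_K$ as a complete intersection of type $(a,b)$.
\item[(ii)] The map $C_0\to\PP^3_\kk$ is unramified, and it is injective outside a finite set.
\item[(iii)] For $i=0,1$ one has the coefficientwise inequality
$$
\sum_{j\in\ZZ}\Big(h^i(\OO_{C_0}(j))-h^i(\OO_{C_K}(j))\Big)z^j\;\ge\;2z^{a-\alpha-3\beta}\,\frac{(1-z^{\alpha})(1-z^{\beta})(1-z^{\alpha+2\beta})(1-z^{2\alpha+\beta})}{(1-z)^4}.
$$
\end{enumerate}
\end{headthm}

\begin{example}[Example \ref{ex_16}]
A complete intersection of two surfaces of degree $16$ has $h^0(\OO(12))=455$.
Such curves have a smooth limit, immersed in $\PP^3$, with $h^0(\OO(12))\ge457$.
\end{example}

With one more coordinate we can embed the whole family.

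\begin{headthm}[Theorem \ref{thm_P4}]\label{thmB}
For $a,b,c$ as in Theorem~\ref{thmA}, there is a smooth family of curves $\CC'\subset\PP^4_A$ whose general fiber is a complete intersection of type $(c,a,b)$ and which is not fiber-full over $A$.
Thus, for every $r\ge4$, there are smooth limits in $\PP^r$ of complete intersection curves that lie in a different fiber-full scheme.
\end{headthm}

Theorem~\ref{thmA} also has a consequence for surface singularities.
In a family of cones with constant resolution graph, a complete intersection of codimension two can specialize to a normal Gorenstein singularity whose geometric genus is larger by an arbitrarily large amount (Corollary~\ref{cor_pg}).

We do not settle Question~\ref{q_KP}, because our construction does not produce an injective map $C_0\to\PP^3$.
For embedded families we prove the following result.
Its last condition only involves the Hartshorne--Rao module $M=\bigoplus_j\HH^1(\II_{C_0}(j))$ of the special fiber.

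\begin{headthm}[Theorem \ref{thm_equiv}]\label{thmC}
Let $\CC\subset\PP^3_A$ be a smooth family of curves such that $C_K$ is a complete intersection of type $(a,b)$.
The following conditions are equivalent:
\begin{enumerate}
\item[(i)] $C_0$ is a complete intersection.
\item[(ii)] $\CC$ is fiber-full over $A$.
\item[(iii)] $\big[\bigwedge^2_RM\big]_{a+b-4}=0$.
\end{enumerate}
In particular, Question~\ref{q_KP} has a positive answer when $M$ is cyclic.
\end{headthm}

So the Koll\'ar--Peskine question is a question about constant cohomology.
By Theorems~\ref{thmA} and~\ref{thmB}, this constancy cannot be deduced from properties of the abstract polarized family, nor from an argument that works in every codimension.

\medskip

The proof of Theorem~\ref{thmA} combines three classical objects.
The first is the degeneration $ty=F$ of $\PP^3$ to the cone over a surface $F=0$, which underlies Mori's examples \cite{Mo} (see \cite{CL} for iterated versions).
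The second is the Cayley bundle, a rank two bundle on the five-dimensional quadric, studied by Ottaviani \cite{Ot}.
Tango's bundle on $\PP^5$ is a pull-back of it in characteristic two (see \cite{Fa}).
The third is the identity $u_1^2v_1^2-u_2^2v_2^2=(u_1v_1-u_2v_2)(u_1v_1+u_2v_2)$, which is the Pl\"ucker relation for four sections generating a twist of the null correlation bundle.
Our observation is that this identity maps Mori's degeneration to the cone over the quadric in such a way that the spinor bundle acquires intermediate cohomology.
The Cayley bundle then pulls back to a bundle that splits on the general fiber and has nonzero $\HH^2$.
Our curves are zero loci of its sections.

\medskip

Section~\ref{sect_prelim} fixes the notation and explains how the jump is measured.
In Section~\ref{sect_bundle} we construct the bundle, and in Section~\ref{sect_cohom} we exhibit its middle cohomology.
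Theorems~\ref{thmA} and~\ref{thmB} are proved in Section~\ref{sect_families}, and Theorem~\ref{thmC} in Section~\ref{sect_embedded}.
Section~\ref{sect_examples} contains examples.

\section{Preliminaries}\label{sect_prelim}

Here we collect our conventions and two standard facts about families of curves.
The next setup is in force in the whole paper.

\begin{setup}\label{setup_prelim}
Let $\kk$ be an algebraically closed field of characteristic zero, and let $R=\kk[x_0,\ldots,x_3]$ be standard graded.
Let $A$ be a discrete valuation ring containing $\kk$, with uniformizer $t$, residue field $\kk$ and fraction field $K$.
For an $A$-module $N$, let $N[t]$ be the kernel of multiplication by $t$.
A \emph{smooth family of curves} is a smooth projective morphism $\CC\to\Spec(A)$ whose geometric fibers are connected curves.
Given a finite $A$-morphism $\varphi:\CC\to\PP^r_A$, we set $\OO_\CC(j)=\varphi^*\OO(j)$.
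We write $\HH^i_*(\FF)=\bigoplus_{j\in\ZZ}\HH^i(\FF(j))$.
\end{setup}

\begin{definition}[\cite{CR1}]
A coherent sheaf $\FF$ on $\PP^r_A$ is \emph{fiber-full over $A$} if all the $A$-modules $\HH^i(\FF(j))$ are flat.
We say that $\CC$ is fiber-full if $\varphi_*\OO_\CC$ is.
\end{definition}

\begin{lemma}\label{lem_jump}
Let $\CC$ be a smooth family of curves and $\varphi:\CC\to\PP^r_A$ be finite.
For $i=0,1$ and $j\in\ZZ$,
$$
h^i(\OO_{C_0}(j))-h^i(\OO_{C_K}(j))=\dim_\kk\HH^1(\OO_\CC(j))[t].
$$
These numbers all vanish if and only if $\CC$ is fiber-full.
This is the case if $C_0$ is embedded and arithmetically Cohen--Macaulay.
\end{lemma}
\begin{proof}
The module $\HH^0(\OO_\CC(j))$ is free of rank $h^0(\OO_{C_K}(j))$, and multiplication by $t$ gives the exact sequence
$$
0\to\HH^0(\OO_\CC(j))\otimes_A\kk\to\HH^0(\OO_{C_0}(j))\to\HH^1(\OO_\CC(j))[t]\to0.
$$
This proves the formula for $i=0$ and the second assertion.
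The formula for $i=1$ follows because the Euler characteristic is constant.
In the arithmetically Cohen--Macaulay case, every section of $\OO_{C_0}(j)$ is a polynomial and hence lifts to $\CC$.
\end{proof}

\begin{lemma}\label{lem_subcan}
Let $\CC$ be a smooth family of curves, and suppose that $\varphi:\CC\to\PP^3_A$ embeds $C_K$ as a complete intersection of type $(a,b)$.
Then $\omega_{\CC/A}\cong\OO_\CC(a+b-4)$.
\end{lemma}
\begin{proof}
The two line bundles agree on $C_K$.
Since $\CC$ is regular and $C_0$ is a principal prime divisor, they agree on $\CC$.
\end{proof}

\section{A rank two bundle on a degeneration of $\PP^3$}\label{sect_bundle}

In this section we construct a graded module that is locally free of rank two on a five-dimensional punctured cone.
It is a pull-back of the Cayley bundle.
We describe it by explicit matrices, so that no result about that bundle is needed.

\begin{setup}\label{setup_bundle}
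Fix integers $\alpha\ge\beta\ge1$ and set $c=2\alpha+2\beta$.
Choose forms $u_1,u_2,v_1,v_2\in R$ of degrees
$$
\deg u_1=\alpha,\qquad\deg u_2=\beta,\qquad\deg v_1=\alpha+2\beta,\qquad\deg v_2=2\alpha+\beta,
$$
and define the following forms of degree $c$:
$$
p=u_1v_1,\qquad q=u_2v_2,\qquad F=\tfrac14(5p+3q),\qquad\ell=\tfrac14(3p+5q).
$$
Note that $F^2-\ell^2=p^2-q^2$.
We require that $u_1,u_2,v_1,v_2$ have no common zero in $\PP^3_\kk$, and that the surface $S=V(F)$ is smooth.
Let
$$
B=A[x_0,\ldots,x_3,y]/(ty-F),\qquad\deg x_i=1,\quad\deg y=c,
$$
with $A$ in degree zero.
Let $B_+=(x_0,\ldots,x_3,y)$, $\nn=(t)+B_+$ and $U=\Spec(B)\setminus\{\nn\}$.
A $B$-module and its associated sheaf on $U$ are denoted by the same letter.
\end{setup}

The two requirements can be met.
Take $u_1,u_2$ cutting out a smooth curve, and take $v_1,v_2$ general.
Then $v_1$ and $v_2$ have no common zero on that curve, so $4\,dF=5v_1\,du_1+3v_2\,du_2$ does not vanish along it.
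Away from the curve, $S$ is smooth by Bertini's theorem.

\begin{lemma}\label{lem_ring}
The ring $B$ is a Cohen--Macaulay unique factorization domain, and $B[1/t]=K[x_0,\ldots,x_3]$.
We have $\HH^0(U,\OO_U)=B$ and $\HH^i(U,\OO_U)=0$ for $1\le i\le3$.
\end{lemma}
\begin{proof}
The ring $B$ is a hypersurface in which $\nn$ has height five.
This gives the Cohen--Macaulay property and the statements about cohomology.
The element $t$ is a nonzerodivisor, the ring $B/tB=(R/F)[y]$ is a domain, and inverting $t$ eliminates $y$.
So $B$ is factorial by Nagata's criterion.
\end{proof}

Consider the matrices
$$
h=\begin{pmatrix}\ell&-y^2\\t^2&-\ell\end{pmatrix},\qquad
g=\begin{pmatrix}u_1^2&v_2^2\\u_2^2&v_1^2\end{pmatrix},\qquad
\bar g=\begin{pmatrix}v_1^2&-v_2^2\\-u_2^2&u_1^2\end{pmatrix}.
$$
Here $\bar g$ is the adjugate of $g$, and $h$ has trace zero.
In $B$ we have
\begin{equation}\label{eq_det}
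\det h=t^2y^2-\ell^2=F^2-\ell^2=p^2-q^2=\det g.
\end{equation}
The entries of $h$ and $g$ have no common zero in $U$.

Let $W$ be the free $B$-module of rank eight consisting of the pairs $(m,n)$ of $2\times2$ matrices over $B$.
We define
$$
\Gamma:W\to W,\quad\Gamma(m,n)=(hm+ng,\;m\bar g-hn),\qquad\text{and}\qquad\tau:W\to B,\quad\tau(m,n)=\tr(m).
$$
From $h^2=-\det h$ and $g\bar g=\bar gg=\det g$ we get
\begin{equation}\label{eq_clifford}
\Gamma^2=(\det g-\det h)\cdot\mathrm{id}_W,
\end{equation}
so $\Gamma^2=0$ by \eqref{eq_det}.
The element $\omega=\Gamma(1,0)=(h,\bar g)$ is killed by both $\Gamma$ and $\tau$.

\begin{definition}
Let $Z=\Ker(\Gamma)$, let $Z'=Z\cap\Ker(\tau)$, and let $E=Z'/B\omega$.
\end{definition}

We now grade these modules.
Set $\mu_1=-\mu_2=\alpha+\beta$ and $\nu_1=-\nu_2=\alpha-\beta$.
Then
$$
\deg h_{ij}=c+\mu_i-\mu_j,\qquad\deg g_{ij}=c+\nu_i-\mu_j,\qquad\deg\bar g_{ij}=c+\mu_i-\nu_j.
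$$
We declare that $(m,n)$ has degree $d$ if $\deg m_{ij}=d+\mu_i-\mu_j$ and $\deg n_{ij}=d+\mu_i-\nu_j$ for all $i,j$.
With this grading, $\Gamma$ and $\omega$ have degree $c$, and $\tau$ has degree zero.
The standard basis of $W$, given by the matrix units $e_{ij}$, has the following degrees:
\begin{equation}\label{eq_degrees}
\begin{array}{c|cccc}
ij&11&12&21&22\\\hline
\deg(e_{ij},0)&0&-c&c&0\\
\deg(0,e_{ij})&-2\beta&-2\alpha&2\alpha&2\beta
\end{array}
\end{equation}

\begin{proposition}\label{prop_bundle}
The sheaves $Z$, $Z'$ and $E$ are locally free on $U$, of ranks $4$, $3$ and $2$, and their formation commutes with restriction to subschemes of $U$.
There are graded exact sequences of sheaves on $U$
\begin{equation}\label{eq_sequences}
0\to Z\to W\xrightarrow{\Gamma}Z(c)\to0,\qquad
0\to Z'\to Z\xrightarrow{\tau}\OO_U\to0,\qquad
0\to\OO_U(-c)\xrightarrow{\omega}Z'\to E\to0.
\end{equation}
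\end{proposition}
\begin{proof}
Fix a point of $U$ with residue field $\kappa$.
The formula for $\Gamma$ defines an operator $\Gamma_v$ on $\kappa^8$ for every pair $v=(h,g)$ of matrices over $\kappa$ with $\tr(h)=0$.
This operator depends linearly on $v$ and satisfies \eqref{eq_clifford}.
The quadratic form $\det g-\det h$ is nondegenerate on the space of such pairs.
At our point we have $v\neq0$, so polarizing \eqref{eq_clifford} gives a pair $v'$ with $\Gamma_v\Gamma_{v'}+\Gamma_{v'}\Gamma_v=\mathrm{id}$.
Since $\Gamma_v^2=0$, it follows that $\Ker(\Gamma_v)=\IM(\Gamma_v)$.
So $\Gamma$ has constant rank four on the reduced scheme $U$.
Hence $Z$ is a subbundle of $W$ and the first sequence is exact.

The linear form $\tau\Gamma(m,n)=\tr(hm+ng)$ and the vector $\omega$ are nonzero at every point of $U$, because $v$ is.
This gives the other two sequences, and shows that they are locally split.
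\end{proof}

We call $\Spec(\kk[y,y^{-1}])=V(t,x_0,\ldots,x_3)\subset U$ the \emph{$y$-axis}.
The next result lists the properties of $E$ that we will use to cut out curves.

\begin{proposition}\label{prop_properties}
The following statements hold:
\begin{enumerate}
\item[(i)] $E[1/t]\cong B[1/t](-2\alpha)\oplus B[1/t](-2\beta)$ as graded modules.
\item[(ii)] $\bigwedge^2E\cong\OO_U(-c)$ on $U$.
\item[(iii)] The sheaf $E$ is generated on $U$ by finitely many homogeneous elements $\gamma_1,\ldots,\gamma_s\in E$ of degrees at most $3c+2\alpha$.
\item[(iv)] Some $\gamma_k$ has degree congruent to $2\alpha$ modulo $c$ and vanishes nowhere on the $y$-axis.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) The module $E[1/t]$ is finitely generated, graded and projective over $K[x_0,\ldots,x_3]$.
So it is free, and the degrees of a basis can be read off from its fiber at the origin.
There $h=t^2e_{21}$ and $g=0$, so the fiber of $Z$ consists of the pairs $(m,n)$ whose first rows vanish.
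Passing to $Z'$ imposes $m_{22}=0$, and we have $\omega=(t^2e_{21},0)$.
Thus the fiber of $E$ has the basis $(0,e_{21}),(0,e_{22})$, and we conclude by \eqref{eq_degrees}.

(ii) Since $B$ is factorial, the bidual of $\bigwedge^2E$ is a graded free module of rank one.
By (i), its generator has degree $2\alpha+2\beta=c$.

(iii) Put $\lambda=\tau\Gamma$.
This linear form is surjective on $U$.
Hence its kernel is generated on $U$ by the Koszul syzygies $\lambda(e)e'-\lambda(e')e$, where $e\neq e'$ run through the standard basis of $W$.
By \eqref{eq_sequences}, $\Gamma$ maps this kernel onto $Z'$.
The image of the syzygy has degree $\deg e+\deg e'+2c$, which is at most $3c+2\alpha$ by \eqref{eq_degrees}.

(iv) On the $y$-axis we have $h=-y^2e_{12}$ and $g=0$.
As in (i), the restriction of $E$ is the free $\kk[y,y^{-1}]$-module with basis $(0,e_{11}),(0,e_{12})$.
Some $\gamma_k$ has a nonzero coefficient on $(0,e_{11})$.
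That coefficient is homogeneous, so it is a nonzero scalar times a power of $y$.
Therefore $\gamma_k$ vanishes nowhere on the $y$-axis, and $\deg\gamma_k\equiv-2\beta\equiv2\alpha\pmod c$.
\end{proof}

\section{The middle cohomology of the bundle}\label{sect_cohom}

The aim of this section is to bound $\HH^2(U,E)$ from below.
We keep Setup~\ref{setup_bundle}, and we consider the graded modules
$$
D=\Ker(\Gamma)/\IM(\Gamma)\qquad\text{and}\qquad\Lambda=R/(u_1,u_2,v_1,v_2).
$$
The first one is the homology of $\Gamma$ acting on the $B$-module $W$.
By Proposition~\ref{prop_bundle}, it is supported at $\nn$.

\begin{lemma}\label{lem_H2}
There is an isomorphism of graded $B$-modules $\HH^2(U,E)\cong D(2c)$.
\end{lemma}
\begin{proof}
We combine \eqref{eq_sequences} with the vanishing in Lemma~\ref{lem_ring}.
The last two sequences give $\HH^2(U,E)\cong\HH^2(U,Z')\cong\HH^2(U,Z)$.
The first one gives $\HH^2(U,Z)\cong\HH^1(U,Z)(c)$, and it identifies $\HH^1(U,Z)$ with the cokernel of $\Gamma:W\to\HH^0(U,Z)(c)$.
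Since $\HH^0(U,W)=W$, we have $\HH^0(U,Z)=Z$.
So this cokernel is $D(c)$.
\end{proof}

The following computation is the heart of the paper.

\begin{proposition}\label{prop_cycles}
For every $i\in\ZZ$, we have $\dim_\kk\big[D[t]\big]_{3c/2+i}\ge2\dim_\kk[\Lambda]_i$.
\end{proposition}
\begin{proof}
Let $\varepsilon\in\{+1,-1\}$, and set $\kappa_+=1/2$ and $\kappa_-=-2$.
By the definition of $F$ and $\ell$,
$$
\ell-\varepsilon F=-\kappa_\varepsilon(p-\varepsilon q)\qquad\text{and}\qquad\kappa_\varepsilon(\ell+\varepsilon F)=p+\varepsilon q.
$$
Define a column vector and two row vectors by
$$
w_\varepsilon=\begin{pmatrix}y\\\varepsilon t\end{pmatrix},\qquad
\theta_\varepsilon=(u_1u_2,\;-\varepsilon v_1v_2),\qquad
\rho_\varepsilon=\kappa_\varepsilon\,(u_2v_1,\;-\varepsilon u_1v_2).
$$
Multiplying out, and using $ty=F$ in the first identity, we obtain
\begin{equation}\label{eq_identities}
hw_\varepsilon=(\ell-\varepsilon F)\,w_{-\varepsilon},\qquad
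\rho_\varepsilon g=-(\ell-\varepsilon F)\,\theta_\varepsilon,\qquad
\theta_\varepsilon\bar g=(\ell+\varepsilon F)\,\rho_\varepsilon.
\end{equation}
Consider the element
$$
\zeta_\varepsilon=(w_\varepsilon\theta_\varepsilon,\;w_{-\varepsilon}\rho_\varepsilon)\in W,
$$
which is homogeneous of degree $3c/2$.
It follows at once from \eqref{eq_identities} that $\Gamma(\zeta_\varepsilon)=0$.
Moreover, for the column vector $e=\binom10$, the same identities give
$$
\Gamma(e\theta_\varepsilon,\,e\rho_\varepsilon)=\left(\begin{pmatrix}\varepsilon F\\t^2\end{pmatrix}\theta_\varepsilon,\;\begin{pmatrix}\varepsilon F\\-t^2\end{pmatrix}\rho_\varepsilon\right)=\varepsilon t\,\zeta_\varepsilon.
$$
So the classes of $\zeta_+$ and $\zeta_-$ lie in $D[t]$.
It now suffices to show that, if $r_+,r_-\in R$ and $r_+\zeta_++r_-\zeta_-\in\IM(\Gamma)$, then $r_+$ and $r_-$ vanish in $\Lambda$.

Let $\aaa=(u_1^2,u_2^2,v_1^2,v_2^2,u_1v_1,u_2v_2)\subset R$.
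This ideal contains $F$ and $\ell$.
Hence all the entries of $h$ and $g$ vanish in the ring
$$
B/\big(\aaa B+(y,t^2)\big)\;\cong\;(R/\aaa)\otimes_\kk\kk[t]/(t^2),
$$
and the same holds for the entries of any element of $\IM(\Gamma)$.
The second row of the first matrix of $r_+\zeta_++r_-\zeta_-$ is
$$
t\,\big((r_+-r_-)u_1u_2,\;-(r_++r_-)v_1v_2\big).
$$
It follows that $(r_+-r_-)u_1u_2\in\aaa$ and $(r_++r_-)v_1v_2\in\aaa$.
As $u_1,u_2,v_1,v_2$ is a homogeneous system of parameters, $R$ is free over the polynomial ring $\kk[u_1,u_2,v_1,v_2]$.
So we may compute colon ideals in that polynomial ring, where $\aaa$ is a monomial ideal, and we find
$$
\aaa:u_1u_2\;=\;\aaa:v_1v_2\;=\;(u_1,u_2,v_1,v_2).
$$
Therefore $r_+$ and $r_-$ both vanish in $\Lambda$.
\end{proof}

\begin{remark}
If $\det h-\det g$ were the defining equation of $B$, then \eqref{eq_clifford} would be a matrix factorization of that equation, and $D$ would be zero \cite{Ei}.
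In our situation $\det h-\det g$ equals $(ty-F)(ty+F)$ in the polynomial ring, and $B$ is defined by only one of the two factors.
This is what allows $D$ to be nonzero.
\end{remark}

\section{Smooth families with non-constant cohomology}\label{sect_families}

We now take the zero locus of a general section of $E$.
The module $D$ reappears as torsion in the cohomology of the resulting family of curves.

\begin{theorem}\label{thm_main}
Assume Setup~\ref{setup_bundle}.
Let $a\ge4c$ be a multiple of $c$, and let $b=a+2\alpha-2\beta$.
There is a smooth family of curves $\CC\to\Spec(A)$, with a finite morphism $\varphi:\CC\to\PP^3_A$, such that:
\begin{enumerate}
\item[(i)] $\varphi$ embeds $C_K$ as a complete intersection of type $(a,b)$.
\item[(ii)] The map $C_0\to\PP^3_\kk$ is unramified, and it is injective outside a finite set.
\item[(iii)] $h^i(\OO_{C_0}(j))-h^i(\OO_{C_K}(j))\ge2\dim_\kk[\Lambda]_{j-a+\alpha+3\beta}$ for $i=0,1$ and all $j\in\ZZ$.
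\end{enumerate}
\end{theorem}

Since $\Lambda$ is a complete intersection of degrees $\alpha$, $\beta$, $\alpha+2\beta$ and $2\alpha+\beta$, this is Theorem~\ref{thmA}.

\begin{proof}
\emph{Step 1: the ambient space.}
Let $X\subset\Proj(B)$ be the open subscheme where some $x_i$ is nonzero.
Its complement is the single point given by the $y$-axis.
We may view $X$ as the hypersurface $ty=F$ in the total space $\Tot(\OO_{\PP^3_A}(c))$.
Let $\pi:X\to\PP^3_A$ be the projection.
It identifies the general fiber of $X$ with $\PP^3_K$, and the special fiber is $X_0=\Tot(\OO_S(c))$.
So $X$ is smooth over $A$, of relative dimension three.
The graded module $E$ defines a rank two vector bundle $\mathcal{E}$ on $X$.

\smallskip
\emph{Step 2: the choice of a section.}
Set $d=a+2\alpha=b+2\beta$.
Let $V\subset[E]_d$ be the $\kk$-vector space spanned by those products of a generator $\gamma_k$ from Proposition~\ref{prop_properties} and a monomial in $x_0,\ldots,x_3,y$ that have degree $d$.
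Since $a\ge4c$, we have $\deg\gamma_k\le d-c$ for all $k$.

Let $\xi\subset X_0$ be a subscheme of length two contained in a fiber of $\pi$, and suppose that $x_i\neq0$ on that fiber.
The algebra $\OO_\xi$ is spanned by $1$ and $y/x_i^c$.
The space $V$ contains $x_i^{d-\deg\gamma_k}\gamma_k$ and $y\,x_i^{d-c-\deg\gamma_k}\gamma_k$ for all $k$.
Hence the evaluation map
\begin{equation}\label{eq_evaluation}
V\longrightarrow\HH^0\big(\mathcal{E}(d)|_\xi\big)\cong\kk^4
\end{equation}
is surjective.
In particular, $V$ generates $\mathcal{E}(d)$ on $X_0$.
We claim that a general $\sigma\in V$ has the following properties:
\begin{enumerate}
\item[(a)] $\sigma$ vanishes nowhere on the $y$-axis.
\item[(b)] $\sigma|_{X_0}$ is transverse to the zero section.
\item[(c)] $\sigma$ vanishes on only finitely many of the subschemes $\xi$, and all of these are reduced.
\end{enumerate}
Condition (a) is open, because $\sigma$ is homogeneous and the $y$-axis is a single orbit of the multiplicative group.
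As $d\equiv2\alpha\pmod c$, it holds for the product of a power of $y$ and the element in Proposition~\ref{prop_properties}(iv).
Condition (b) holds by Bertini's theorem for globally generated bundles in characteristic zero.
The subschemes $\xi$ form a family of dimension four, and the nonreduced ones form a family of dimension three.
By \eqref{eq_evaluation}, each of them imposes four independent conditions on $V$.
This gives (c).
We fix such a section $\sigma$.

\smallskip
\emph{Step 3: the family.}
Let $\CC\subset X$ be the zero scheme of $\sigma$, and let $\varphi=\pi|_\CC$.
By (a), $\CC$ is closed in $\Proj(B)$, so it is projective over $A$.
The morphism $\varphi$ is proper and affine, hence finite.
By (b), $\CC$ is smooth over $A$ of relative dimension one at all points of $C_0$.
By properness, the same holds everywhere.
According to Proposition~\ref{prop_properties}(i), the scheme $C_K\subset\PP^3_K$ is defined by two forms of degrees $d-2\alpha=a$ and $d-2\beta=b$.
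So it is a smooth complete intersection curve, and in particular it is nonempty and geometrically connected.
Then $C_0$ is nonempty and connected as well.
This proves (i).
Part (ii) is a restatement of (c).

\smallskip
\emph{Step 4: the cohomology.}
Let $U'=\Spec(B)\setminus V(B_+)$.
The ideal $B_+$ has height four, so
\begin{equation}\label{eq_vanishing}
\HH^1(U',\OO_{U'})=\HH^2(U',\OO_{U'})=0.
\end{equation}
The complement of $U'$ in $U$ is the single point $B_+$.
Its local ring is regular of dimension four, and $E$ is free there.
Hence $\HH^2(U',E)\cong\HH^2(U,E)$, and this module is $D(2c)$ by Lemma~\ref{lem_H2}.

Let $Y\subset U'$ be the zero scheme of $\sigma$.
By (a), it is the relative spectrum of $\bigoplus_{j\in\ZZ}\OO_\CC(j)$ over $\CC$, so it has pure codimension two.
By Proposition~\ref{prop_properties}(ii), the Koszul complex of $\sigma$ is a graded exact sequence
$$
0\to\OO_{U'}(-d)\to E\to\II_Y(d-c)\to0.
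$$
Together with \eqref{eq_vanishing}, it yields an injection of graded $B$-modules
$$
D(2c)\cong\HH^2(U',E)\;\hookrightarrow\;\HH^2(U',\II_Y)(d-c)\;\cong\;\HH^1(Y,\OO_Y)(d-c)\;=\;\HH^1_*(\OO_\CC)(d-c).
$$
Thus $[D]_{3c/2+i}$ is an $A$-submodule of $\HH^1(\OO_\CC(j))$, where
$$
j=\tfrac{3c}{2}+i-2c+(d-c)=i+a-\alpha-3\beta.
$$
Part (iii) now follows from Proposition~\ref{prop_cycles} and Lemma~\ref{lem_jump}.
\end{proof}

A cyclic cover turns this family into an embedded one.

\begin{theorem}\label{thm_P4}
Let $a,b,c$ be as in Theorem~\ref{thm_main}.
There is a smooth family of curves $\CC'\subset\PP^4_A$ such that $C'_K$ is a complete intersection of type $(c,a,b)$ and
$$
\sum_{j\in\ZZ}\Big(h^0(\OO_{C'_0}(j))-h^0(\OO_{C'_K}(j))\Big)\;\ge\;2c\,\alpha\beta(\alpha+2\beta)(2\alpha+\beta).
$$
In particular, $\CC'$ is not fiber-full and $C'_0$ is not arithmetically Cohen--Macaulay.
\end{theorem}
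\begin{proof}
Let $\CC\subset\Tot(\OO_{\PP^3_A}(c))$ be the family constructed above.
The linear system on $C_0$ spanned by $y$ and $[R]_c$ has no base points.
By Bertini's theorem, there is $G\in[R]_c$ such that $y-G$ cuts out a reduced divisor on $C_0$.
Identify $\Tot(\OO_{\PP^3_A}(1))$ with the complement of $(0:0:0:0:1)$ in $\PP^4_A$, and consider the finite flat morphism
$$
\psi:\Tot(\OO_{\PP^3_A}(1))\to\Tot(\OO_{\PP^3_A}(c)),\qquad y=x_4^c+G.
$$
The scheme $\CC'=\psi^{-1}(\CC)$ is flat and proper over $A$, so it is closed in $\PP^4_A$.
Its special fiber is a cyclic cover of $C_0$ with reduced branch divisor, hence it is smooth.
So $\CC'$ is smooth over $A$.
Its general fiber is defined by the two equations of $C_K$ and by $t(x_4^c+G)-F$.
The last form does not vanish at $(0:0:0:0:1)$, so $C'_K$ is a complete intersection of type $(c,a,b)$ in $\PP^4_K$.
In particular, the fibers of $\CC'$ are geometrically connected.

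Finally, we have $\psi_*\OO_{\CC'}\cong\bigoplus_{k=0}^{c-1}\OO_\CC(-k)$ and $\dim_\kk\Lambda=\alpha\beta(\alpha+2\beta)(2\alpha+\beta)$.
So the inequality follows from Theorem~\ref{thm_main}(iii), and the last assertion follows from Lemma~\ref{lem_jump}.
\end{proof}

Composing with a linear embedding $\PP^4\subset\PP^r$ completes the proof of Theorem~\ref{thmB}.

Recall that the section ring $\bigoplus_{j\ge0}\HH^0(C,L^j)$ of a smooth polarized curve $(C,L)$ defines a normal surface singularity.
It is resolved by a single exceptional curve $C$ of self-intersection $-\deg L$, and its geometric genus is $\sum_{j\ge0}h^1(C,L^j)$.
It is Gorenstein when $\omega_C$ is a power of $L$.

\begin{corollary}\label{cor_pg}
For every integer $N$, there is a smooth family of polarized curves over $A$ with the following property.
The section ring of the general fiber is a complete intersection of codimension two, while the section ring of the special fiber is Gorenstein and its geometric genus is larger by at least $N$.
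\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm_main} with $2\dim_\kk\Lambda\ge N$, and use Lemma~\ref{lem_subcan}.
The jumps found in Theorem~\ref{thm_main}(iii) occur in degrees $j\ge a-\alpha-3\beta>0$, so they all contribute to the geometric genus.
\end{proof}

\section{Families embedded in $\PP^3$}\label{sect_embedded}

This section compares Questions~\ref{q_KP} and~\ref{q_const} for embedded space curves.
Two ingredients are borrowed.
The next proposition is a version over $A$ of the theorem of Mohan Kumar, Peterson and Rao that a rank two bundle on $\PP^4$ with $\HH^2_*=0$ splits \cite{MPR2}.
The induction in the proof of Theorem~\ref{thm_equiv} follows \cite[Section 6]{CR2}.
What we add to it is that the obstruction is an alternating form.

\begin{proposition}\label{prop_split}
Let $\FF$ be a rank two vector bundle on $\PP^3_A$ whose restriction to $\PP^3_K$ is a sum of line bundles.
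If $\HH^2_*(\FF)=0$, then $\FF/t\FF$ is a sum of line bundles.
\end{proposition}
\begin{proof}
Let $T=A[x_0,\ldots,x_3]$ and $P=\HH^1_*(\FF)$.
Each graded piece of $P$ is a finitely generated torsion $A$-module, and $P/tP$ embeds in $\HH^1_*(\FF/t\FF)$.
So $P$ has finite length.
A surjection onto $P$ from a graded free $T$-module $L^1$ of finite rank determines an extension
$$
0\to\FF\to\mathcal{Q}\to\widetilde{L^1}\to0\qquad\text{with}\qquad\HH^1_*(\mathcal{Q})=\HH^2_*(\mathcal{Q})=0.
$$
The $T$-module $\HH^0_*(\mathcal{Q})$ then has depth at least four, and $\dim T=5$.
So it has a graded free resolution $0\to L^{-1}\to L^0$.
We obtain a complex of free modules $L^\bullet:L^{-1}\to L^0\to L^1$ with cohomology $0$, $\HH^0_*(\FF)$ and $P$.

Let $\Omega$ be the complement in $\Spec(T)$ of the maximal ideal $(t,x_0,\ldots,x_3)$.
On $\Omega$, the module $P$ vanishes.
The module $\HH^0_*(\FF)$ is locally free of rank two there, because it becomes free after inverting $t$.
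Let $\bigwedge^2L^\bullet$ be the antisymmetric summand of $L^\bullet\otimes_TL^\bullet$, formed with the usual sign rule.
On $\Omega$ it is quasi-isomorphic to a line bundle, which is trivial since $T$ is factorial.
It is a complex of free modules in degrees $-2,\ldots,2$, and its top cohomology is $\Sym^2_T(P)$.
As $T$ has depth five, the local hypercohomology of this complex at the maximal ideal vanishes in degrees at most two.
Therefore
$$
\Sym^2_T(P)=\HH^2\big(\textstyle\bigwedge^2L^\bullet\big)\;\hookrightarrow\;\HH^2(\Omega,\OO_\Omega)=0,
$$
and so $P=0$ by Nakayama's lemma.

From $\HH^1_*(\FF)=\HH^2_*(\FF)=0$ we get $\HH^1_*(\FF/t\FF)=0$.
By Serre duality, $\HH^2_*(\FF/t\FF)=0$ as well.
Horrocks' criterion \cite[Chapter I, Theorem 2.3.1]{OSS} finishes the proof.
\end{proof}

\begin{theorem}\label{thm_equiv}
Assume Setup~\ref{setup_prelim}.
Let $\CC\subset\PP^3_A$ be a smooth family of curves such that $C_K$ is a complete intersection of type $(a,b)$, and let $M=\HH^1_*(\II_{C_0})$.
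The following conditions are equivalent:
\begin{enumerate}
\item[(i)] $C_0$ is a complete intersection.
\item[(ii)] $\CC$ is fiber-full over $A$.
\item[(iii)] $\big[\bigwedge^2_RM\big]_{a+b-4}=0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Condition (i) gives $M=0$.
So it implies (iii), and it implies (ii) by Lemma~\ref{lem_jump}.

For the converses we use Serre's construction \cite[Chapter I, \S5]{OSS}.
It applies over $A$ because of Lemma~\ref{lem_subcan} and the vanishing of $\HH^1_*$ and $\HH^2_*$ of $\OO_{\PP^3_A}$.
It provides an exact sequence
$$
0\to\OO(-a-b)\to\FF\to\II_\CC\to0,
$$
where $\FF$ is a rank two bundle on $\PP^3_A$ with determinant $\OO(-a-b)$.
Over $K$ this is the Koszul complex of $C_K$.
So $\FF$ splits over $K$, and $\HH^2_*(\FF)$ is a torsion $A$-module.
By Proposition~\ref{prop_split}, condition (i) follows once we show that $\HH^2_*(\FF)$ is torsion-free.

Suppose that (ii) holds.
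Then $\HH^2_*(\FF)$ is a submodule of the flat $A$-module $\HH^2_*(\II_\CC)\cong\HH^1_*(\OO_\CC)$, and we are done.

Suppose that (iii) holds.
Put $\FF_n=\FF/t^n\FF$, so that $\HH^1_*(\FF_1)\cong M$.
We show by induction on $n\ge1$ that $\HH^1_*(\FF_{n+1})\to\HH^1_*(\FF_n)$ is surjective.
This means that the connecting map
$$
\delta:\HH^1_*(\FF_n)\to\HH^2_*(\FF_1)
$$
of the sequence $0\to\FF_1\to\FF_{n+1}\to\FF_n\to0$ is zero.
The surjectivity of the previous maps gives $\HH^1_*(\FF_n)\otimes_A\kk\cong M$.
Hence $\delta$ factors through an $R$-linear map $\bar\delta:M\to\HH^2_*(\FF_1)$ of degree zero.
Let $\cup$ be the cup product induced by $\FF\otimes\FF\to\OO(-a-b)$, and consider the $R$-bilinear form
$$
M\times M\to\HH^3_*\big(\OO_{\PP^3_\kk}(-a-b)\big),\qquad(m,m')\mapsto\bar\delta(m)\cup m'.
$$
This form is alternating.
Indeed, let $\tilde m\in\HH^1_*(\FF_n)$ be a lift of $m$.
The class $\tilde m\cup\tilde m$ lies in $\HH^2_*$ of a line bundle on $\PP^3_{A/t^n}$, so it is zero.
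Applying the connecting map to it, and using the Leibniz rule and the skew-symmetry of the pairing on $\FF$, we get
$$
0=\bar\delta(m)\cup m-m\cup\bar\delta(m)=2\,\bar\delta(m)\cup m.
$$
So the form is an element of $\big[\Hom_R\big(\bigwedge^2_RM,\HH^3_*(\OO(-a-b))\big)\big]_0$.
By graded Matlis duality, this vector space is dual to $\big[\bigwedge^2_RM\big]_{a+b-4}=0$.
Thus the form vanishes, and $\bar\delta=0$ by Serre duality.
This completes the induction.

By the theorem on formal functions, $\HH^1_*(\FF)\to\HH^1_*(\FF_1)$ is surjective.
So $t$ is a nonzerodivisor on $\HH^2_*(\FF)$, as required.
\end{proof}

\section{Examples}\label{sect_examples}

We first spell out the smallest case of our construction.

\begin{example}\label{ex_16}
Take $\alpha=\beta=1$, so that $c=4$, and choose
$$
u_1=x_0,\qquad u_2=x_1,\qquad v_1=x_0^3+x_2^3,\qquad v_2=x_1^3+x_3^3.
$$
The quartic $4F=5x_0(x_0^3+x_2^3)+3x_1(x_1^3+x_3^3)$ is a sum of squarefree binary forms in disjoint sets of variables, so $S$ is smooth.
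Here $\PP^3$ degenerates to the cone over a K3 surface containing a line.
The Hilbert function of $\Lambda$ is $(1,2,3,2,1)$.
For $a=b=16$, Theorem~\ref{thm_main} gives a smooth family of curves of degree $256$ and genus $3585$ with
$$
\begin{array}{c|ccccc}
j&12&13&14&15&16\\\hline
h^0(\OO_{C_K}(j))&455&560&680&816&967\\
h^0(\OO_{C_0}(j))&\ge457&\ge564&\ge686&\ge820&\ge969
\end{array}
$$
The lower bounds $2,4,6,4,2$ for the jumps are symmetric about the theta characteristic $\OO(14)$, and the middle one is even.
This agrees with Serre duality and with the invariance of the parity of theta characteristics.
Theorem~\ref{thm_P4} turns this family into a smooth family in $\PP^4$ that is not fiber-full, and whose general fiber is a complete intersection of type $(4,16,16)$.
\end{example}

The last example is classical.
It shows that, outside $\PP^3$, losing the complete intersection property is strictly weaker than changing the cohomology.

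\begin{example}\label{ex_trigonal}
Let $\CC\subset\PP^4_A$ be a family of canonical curves of genus five such that $C_0$ is trigonal and the geometric general fiber is not.
Then $C_K$ is a complete intersection of three quadrics, while $C_0$ is not a complete intersection.
However, $C_0$ is arithmetically Cohen--Macaulay by Noether's theorem, so $\CC$ is fiber-full by Lemma~\ref{lem_jump}.
Thus the implication (ii)$\,\Rightarrow\,$(i) of Theorem~\ref{thm_equiv} fails in $\PP^4$.
\end{example}

\begin{thebibliography}{MPR2}

\bibitem[BC]{BC} E.~Ballico and C.~Ciliberto (eds.), \emph{Algebraic curves and projective geometry (Trento, 1988)}, Lecture Notes in Math., vol.~1389, Springer, 1989.

\bibitem[CL]{CL} F.~Catanese and Y.~Lee, \emph{Deformation of a generically finite map to a hypersurface embedding}, arXiv:1708.07745.

\bibitem[CR1]{CR1} Y.~Cid-Ruiz and R.~Ramkumar, \emph{The fiber-full scheme}, arXiv:2108.13986.

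\bibitem[CR2]{CR2} Y.~Cid-Ruiz and R.~Ramkumar, \emph{A local study of the fiber-full scheme}, arXiv preprint, 2022.

\bibitem[CV]{CV} A.~Conca and M.~Varbaro, \emph{Square-free Gr\"obner degenerations}, Invent. Math. \textbf{221} (2020), 713--730.

\bibitem[DLT]{DLT} K.~DeVleming, J.~Li and S.~Torres, \emph{Weighted projective degenerations of $\PP^n$}, arXiv:2606.21660.

\bibitem[Ei]{Ei} D.~Eisenbud, \emph{Homological algebra on a complete intersection, with an application to group representations}, Trans. Amer. Math. Soc. \textbf{260} (1980), 35--64.

\bibitem[EH]{EH} Ph.~Ellia and R.~Hartshorne, \emph{Smooth specializations of space curves: questions and examples}, in: Commutative algebra and algebraic geometry (Ferrara), Lecture Notes in Pure and Appl. Math., vol.~206, Dekker, 1999.

\bibitem[Fa]{Fa} D.~Faenzi, \emph{A geometric construction of Tango bundle on $\PP^5$}, arXiv:math/0111207.

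\bibitem[KK]{KK} J.~Koll\'ar and S.~J.~Kov\'acs, \emph{Deformations of log canonical and $F$-pure singularities}, Algebr. Geom. \textbf{7} (2020), 758--780.

\bibitem[Ku]{Ku} S.~Kumar, \emph{An approach towards the Koll\'ar--Peskine problem via the instanton moduli space}, arXiv:1202.1267.

\bibitem[MK]{MK} N.~Mohan Kumar, \emph{Smooth degeneration of complete intersection curves in positive characteristic}, Invent. Math. \textbf{104} (1991), 313--319.

\bibitem[MPR1]{MPR1} N.~Mohan Kumar, C.~Peterson and A.~P.~Rao, \emph{Degenerating families of rank two bundles}, Proc. Amer. Math. Soc. \textbf{131} (2003), 3681--3688.

\bibitem[MPR2]{MPR2} N.~Mohan Kumar, C.~Peterson and A.~P.~Rao, \emph{Monads on projective spaces}, Manuscripta Math. \textbf{112} (2003), 183--189.

\bibitem[Mo]{Mo} S.~Mori, \emph{On a generalization of complete intersections}, J. Math. Kyoto Univ. \textbf{15} (1975), 619--646.

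\bibitem[OSS]{OSS} C.~Okonek, M.~Schneider and H.~Spindler, \emph{Vector bundles on complex projective spaces}, Progress in Mathematics, vol.~3, Birkh\"auser, 1980.

\bibitem[Ot]{Ot} G.~Ottaviani, \emph{On Cayley bundles on the five-dimensional quadric}, Boll. Un. Mat. Ital. A (7) \textbf{4} (1990), 87--100.

\end{thebibliography}

\end{document}
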